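\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\newfont{\cyr}{wncyr10 scaled 1100}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\p}{\mathfrak p}
\newcommand{\bc}{\mathbf c}
\newcommand{\Sha}{\mbox{\cyr{X}}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\inv}{inv}
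\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Leading coefficients of Heegner theta elements]{The leading coefficient in the refined\\ Beilinson--Bloch conjecture for modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Longo and Vigni attached to a newform of even weight $k\geq4$ certain arithmetic $L$-functions built from Heegner cycles, and predicted their orders of vanishing and leading coefficients. We prove these predictions, with coefficients in Selmer groups, at all but finitely many primes. The leading coefficient formula involves a single constant, independent of the conductor, whose valuation is twice Kolyvagin's divisibility index. The prime need not be ordinary or split, and no main conjecture is used.
\end{abstract}

\maketitle

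\section{Introduction}

Fix a normalized newform $f=\sum a_nq^n$ of even weight $k\geq4$ on $\Gamma_0(N)$, $N\geq3$, with Hecke field $F$. Fix also an imaginary quadratic field $K$ of discriminant $D\neq-3,-4$ in which every prime factor of $N$ splits. Given a prime $\p\,|\,p$ of $F$, write $\cO$ for the valuation ring of $F_\p$ and $\pi$ for a uniformizer. Let $A$ be the self-dual $\cO$-linear Galois representation of rank $2$ that $f$ cuts out of the cohomology of the Kuga--Sato variety. Over a number field $E$, the $\p$-adic Abel--Jacobi map takes values in the Bloch--Kato Selmer group $\Sel(E):=H^1_f(E,A)$.

Following Mazur and Tate (\cite{MT}), Darmon formulated in \cite{Dar} a refined conjecture of Birch and Swinnerton-Dyer type for Heegner points. Longo and Vigni carried it over to Heegner cycles in \cite[Question 5.2]{LV}. Their question has three parts: a lower bound for the order of vanishing of an arithmetic $L$-function, the rationality over $K$ of its leading coefficient, and a formula for this coefficient. Their main result (\cite[Theorem 1.1]{LV}) deals with the first part, under a restriction on the rank (see \cite[Theorem 4.3]{LV}), and with some consequences modulo $p$ of the other two. For elliptic curves, Castella and Sano have recently proved the $p$-part of Darmon's formula at good ordinary primes that split in $K$, by way of an equivariant main conjecture (\cite{CS}). In higher weight, Ota has studied the order of vanishing of the cyclotomic counterparts of these elements (\cite{Ota}), but we know of no earlier result on the formula itself beyond rank one. In this article we treat all three parts.

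Let $\cS$ be the set of primes $\ell\nmid Np$ that are inert in $K$. The letters $S,T$ will denote square-free products of primes in $\cS$, identified with their sets of prime factors. Let $K_S$ be the ring class field of conductor $S$, let $\Gamma_S:=\Gal(K_S/K)$, let $I_S\subset\cO[\Gamma_S]$ be the augmentation ideal and let $y_S\in\Sel(K_S)$ be the Heegner cycle (\S\ref{heegner}). Put
\[ y_S^\pm:=\sum_{T\mid S}(\pm1)^{\#T}y_T,\qquad\theta_S:=\sum_{\gamma\in\Gamma_S}\gamma y_S\otimes\gamma,\qquad\theta_S^\pm:=\sum_{\gamma\in\Gamma_S}\gamma y_S^\pm\otimes\gamma. \]
If $*$ is the involution $\gamma\mapsto\gamma^{-1}$ of $\cO[\Gamma_S]$, the arithmetic $L$-function is
\[ \cL_S:=\theta_S^-\otimes(\theta_S^+)^*\in\Sel(K_S)^{\otimes2}\otimes\cO[\Gamma_S]. \]
Write $r^\pm$ for the ranks of the eigenspaces $\Sel^\pm$ of complex conjugation on $\Sel(K)$, and set
\[ r:=r^++r^-,\qquad\varrho:=\max\{r^+,r^-\}-1. \]
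We assume throughout that
\begin{itemize}
\item[(H1)] $p\nmid6ND(k-2)!\,\varphi(N)$;
\item[(H2)] $A/\pi A$ is absolutely irreducible over $\Q(\mu_{p^\infty})$;
\item[(H3)] the $a_\ell$ with $\ell\nmid Np$ generate the $\Z_p$-algebra $\cO$.
\end{itemize}
These conditions hold for every prime allowed in \cite{LV}. They exclude only finitely many primes for any $f$, including forms with complex multiplication or inner twists (for (H2), use \cite[Theorem 2.1]{Rib} and the action of inertia at $p$ recalled in Lemma \ref{cyclic}). They imply that $r$ is odd (\S\ref{selmer}), so that $2\varrho\geq r-1$.

Finally, let $M_\infty\leq\infty$ be the exact power of $\pi$ dividing Kolyvagin's system of derived Heegner classes (\S\ref{invariants}). Kolyvagin's conjecture is the assertion that $M_\infty<\infty$.

\begin{theorem}\label{thmA}
\begin{enumerate}
\item $\cL_S\in\Sel(K_S)^{\otimes2}\otimes I_S^{2\varrho}$ for every $S$.
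\item For every $S$, the image of $\cL_S$ in $\Sel(K_S)^{\otimes2}\otimes I_S^{2\varrho}/I_S^{2\varrho+1}$ lies in $\Sel(K)^{\otimes2}\otimes I_S^{2\varrho}/I_S^{2\varrho+1}$.
\item If $M_\infty<\infty$ then this image is non-zero for infinitely many $S$.
\end{enumerate}
\end{theorem}

No bound on $\varrho$ in terms of $p$ is needed in (1). Part (2) is an integral statement, and it requires neither $|r^+-r^-|=1$ nor any congruence on the primes dividing $S$.

To state the formula, let $\tilde\cL_S$ be the image of $\cL_S$ in $\Sel(K)^{\otimes2}\otimes I_S^{r-1}/I_S^r$. Let $\Sha$ be the (finite) quotient of $H^1_f(K,A\otimes F_\p/\cO)$ by its divisible part, and define $\Sel_S(K)$ and $B(S)$ by the exact sequence
\[ 0\longrightarrow\Sel_S(K)\longrightarrow\Sel(K)\longrightarrow\bigoplus_{\lambda\mid S}H^1_f(K_\lambda,A)\longrightarrow B(S)\longrightarrow0. \]
For a finite $\cO$-module $M$ put $|M|_\pi:=\pi^{\length M}$; this is the order of $M$ if $\cO=\Z_p$ and $\pi=p$. The next condition discards finitely many more primes (by level lowering).
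\begin{itemize}
\item[(H4)] $p\neq k-1$, and $A$ has trivial Tamagawa factors: $H^1(\Q_v,A)=H^1_{\rm ur}(\Q_v,A)$ for all $v\,|\,N$.
\end{itemize}

\begin{theorem}\label{thmB}
Assume {\rm(H4)}. There are height pairings
\[ \langle\cdot\,,\cdot\rangle_S:\Sel(K)\times\Sel_S(K)\longrightarrow I_S/I_S^2, \]
compatible with the projections $\Gamma_S\to\Gamma_T$, and there is a constant $c_{f,K}\in\cO$ such that
\[ \tilde\cL_S=c_{f,K}\cdot|\Sha|_\pi\cdot|B(S)|_\pi\cdot\Reg(S)\qquad\text{for every }S. \]
Here $\Reg(S)$ is the regulator of $\langle\cdot\,,\cdot\rangle_S$, normalized as in \S\ref{pairing}. Moreover, $\ord_\pi(c_{f,K})=2M_\infty$.
\end{theorem}

Without (H4) the heights may have denominators, and Theorem \ref{general} gives the corresponding formula at every prime satisfying (H1)--(H3).

\begin{remark}
Two conventions matter when comparing with \cite{LV}.

1) The coefficients in \cite{LV} lie in the image $\Lambda_\p(E)$ of the integral Abel--Jacobi map. The arguments there use that $\Lambda_\p(E)/p^m$ injects into $H^1(E,A/p^mA)$ (\cite[Proposition 2.8]{LV}), that is, that $\Lambda_\p(E)$ is saturated in $\Sel(E)$. We could not verify this and do not use it. Our theorems hold with $\Sel(K_S)$ replaced by the saturation of $\Lambda_\p(K_S)$, which is a direct summand containing the conjugates of the $y_T$, as follows. The integer $\rho_\p$ of \cite{LV} is at most $\varrho$. If $\tilde\rho_\p$ is the rank of $\Lambda_\p(K)$, then the coefficient of $\cL_S$ in degree $\tilde\rho_\p-1$ vanishes unless $\tilde\rho_\p=r$, in which case the saturation of $\Lambda_\p(K)$ is $\Sel(K)$. With saturated lattices, and with $|\cdot|_\pi$ in place of cardinalities, \cite[Question 5.2]{LV} therefore has an affirmative answer for the given $K$ under (H1)--(H4).

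2) Like Darmon, we sum over all of $\Gamma_S$, whereas \cite{LV} uses $\Gal(K_S/K_1)$ and lifts of the elements of $\Gamma_1$. If $p\nmid\#\Gamma_1$ and the lifts have order prime to $p$, the two versions of $\cL_S$ agree modulo every power of $I_S$. We allow $p$ to divide $\#\Gamma_1$.
\end{remark}

By Theorem \ref{thmB}, $c_{f,K}$ is a unit exactly when the strong form $M_\infty=0$ of Kolyvagin's conjecture holds; see \cite{LPV} and \cite{DR} for results on this conjecture. We do not compute $M_\infty$ in general, nor do we show that it is independent of $K$. If $|r^+-r^-|>1$ then both sides of the formula vanish. In that case we do not express the coefficient in degree $2\varrho$ by derived heights as in \cite{BD}.

We end by describing the proof. Auxiliary primes with trivial local cohomology, used in the manner of Taylor and Wiles, turn the relevant decomposition groups into independent direct factors. Theorem \ref{thmA} then follows from a variant of Darmon's induction. The main new point is that further primes of the same kind turn the height pairing into a \emph{matrix of indeterminates} (Proposition \ref{generic}). By reciprocity this matrix kills the leading coefficient of the theta element, which must therefore be a constant multiple of its vector of cofactors. We then insert the primes dividing $S$ one at a time, showing that both sides satisfy relations that determine them. The plan of this last step is borrowed from the work of Mazur and Rubin on Darmon's refined class number formula (\cite{MR}).

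\subsubsection*{Notation and conventions}
Tensor products of $\cO$-modules are over $\cO$. We put $\cO_m:=\cO/\pi^m\cO$, $A_m:=A\otimes\cO_m$, $V:=A\otimes F_\p$ and $W:=V/A$. Cochains are continuous, $\tau$ is a complex conjugation and $\chi$ is the character of $K/\Q$. A fixed basis of $\Z_p(1)$ identifies $M(1)$ with $M$ as an $\cO$-module.

For $\ell\in\cS$ we write $\lambda$ for the prime of $K$ above $\ell$. In a decomposition group at $\ell$ we choose an arithmetic Frobenius $F_\ell$ and a generator $\sigma_\ell$ of tame inertia, and we put
\[ \phi_\ell:=F_\ell^2,\qquad\alpha_\ell:=a_\ell/\ell^{k/2-1},\qquad E^\pm_\ell:=\ell+1\pm\alpha_\ell. \]
The symbols $\alpha_S$ and $E_S^\pm$ denote products over $\ell\,|\,S$. Since $K_S/\Q$ is generalized dihedral, $\phi_\ell$ is trivial in every $\Gamma_S$. Finally,
\[ \cS_p:=\{\ell\in\cS:p\,|\,\ell+1\},\qquad\cK_m:=\{\ell\in\cS:\ell+1\equiv\alpha_\ell\equiv0\bmod\pi^m\}. \]

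\section{Selmer groups and Heegner cycles}

\subsection{Galois representations}

There is a perfect alternating equivariant pairing $\langle\cdot\,,\cdot\rangle:A\times A\to\cO(1)$, which we use to form cup products. The characteristic polynomial of $F_\ell$ on $A$ is $X^2-\alpha_\ell X+\ell$, and its roots have complex absolute value $\sqrt\ell$. Hence $\det(\phi_\ell-1)=E_\ell^+E_\ell^-\neq0$ and $H^1_f(K_\lambda,A)=A/(\phi_\ell-1)A$. The field $\Q(A)$ cut out by $A$ is unramified outside $Np$, so it is linearly disjoint from $K$.

\begin{lemma}\label{image}
\begin{enumerate}
\item The image of $G_K$ spans $\End_\cO(A)$ over $\Z_p$.
\item Some $\zeta\in G_K$ acts as $-1$ on $A$ and is trivial in every $p$-group quotient of $G_K$.
\item Some $g_0\in G_\Q\smallsetminus G_K$ acts on $A$ with determinant $-1$ and unit trace.
\end{enumerate}
\end{lemma}

\begin{proof}
Both cosets of $G_K$ in $G_\Q$ have the same image in $\End_\cO(A)$. The span in (1) is a closed ring containing $\mathrm{tr}(g)=g+\det(g)g^{-1}$ for all $g$, so it contains $\cO$ by (H3). Now apply Burnside's theorem and Nakayama's lemma. By (H2) and Dickson's classification, the image of $G_{\Q(\mu_{p^\infty})}$ in $\mathrm{SL}_2(\cO_1)$ has even order. Its image in $\mathrm{SL}_2(\cO)$ thus contains an involution, necessarily $-1$. Take for $\zeta$ the pro-$2$ component of a preimage in $G_K$. Lastly, the image of $G_{\Q(\mu_{p^\infty})}$ spans $\End_\cO(A_1)$ over $\cO_1$, so the trace modulo $\pi$ does not vanish identically on $\tau G_{\Q(\mu_{p^\infty})}$.
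\end{proof}

Let $M$ be a finitely generated $\cO$-module on which $G_K$ acts through a $p$-group. Every class in $H^1(K,A\otimes M)$ contains a unique cocycle vanishing at $\zeta$, and \emph{we identify the class with this cocycle}. The identification is functorial in $M$. For a submodule $M'$ we write $z\in M'$ to mean that $z$ takes values in $A\otimes M'$.

\subsection{Selmer groups}\label{selmer}

The local conditions $H^1_f(K_w,A_m)$, defined as the images of $H^1_f(K_w,A)$, are self-dual, and $H^1_f(K,A_m)=H^1_f(K,W)[\pi^m]$. Since $A_1$ has no invariants over $K_S$, the module $\Sel(K_S)$ is free, it contains $\Sel(K)$ as a direct summand, and
\begin{equation}\label{inject}
\Sel(K_S)\otimes M\hookrightarrow H^1(K_S,A\otimes M)
\end{equation}
for every finitely generated $\cO$-module $M$. The same holds over $K$.

Let $-\varepsilon$ be the root number of $f$, so that $\varepsilon$ is that of $f\otimes\chi$. By \cite[Theorem B]{Nek-parity}, if $p$ is odd and the residual representation is irreducible, the Selmer rank over $\Q$ of a newform with trivial character has the parity predicted by its root number. Thus $(-1)^{r^\pm}=\mp\varepsilon$ and $r$ is odd. Let $\delta$ be the sign such that $r^\delta=\varrho+1$. Then
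\begin{equation}\label{sign}
\varepsilon(-1)^\varrho=\delta.
\end{equation}

Fix a finite set $\Xi$ consisting of the primes dividing $NDp$ and of split primes $v\not\equiv1\pmod p$, such that the primes of $K$ above $\Xi$ generate the class group. This is possible because $K_1\cap K(\mu_p)=K$. Let $\Xi_s\subset\Xi$ be the subset of primes that split in $K$.

\begin{lemma}\label{cyclic}
Let $v\in\Xi_s\cup\cS_p$ and let $\eta$ be a sign. The images of $\Sel^\eta$ and $H^1_f(K,A_m)^\eta$ under localization at the places above $v$ are cyclic $\cO$-modules.
\end{lemma}

\begin{proof}
If $v=\ell\in\cS_p$, the $\eta$-eigenspace of $H^1_f(K_\lambda,A)$ is $A/(F_\ell-\eta)A$, which is cyclic because $\det F_\ell\equiv-1$. For split $v$ it suffices to show that $H^1_f(\Q_v,A)$ is cyclic. If $v\neq p$, the local cohomology of $V$ vanishes (see the proof of \cite[Theorem 2.4]{LV}). So this group is $H^0(\Q_v,W)$, which is cyclic because $v\not\equiv1\pmod p$ makes $\det A_1$ non-trivial.

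Now let $v=p$. By (H1), $4\leq k\leq p+1$ and $p\geq5$. Hence inertia acts on the semisimplification of $A_1$ either through characters of level $2$ or through the powers $k/2$ and $1-k/2$ of the cyclotomic character (\cite[Theorems 2.5 and 2.6]{Edi}). None of these is trivial. So $H^1(L,A)$ is torsion-free for every unramified $L/\Q_p$, and $H^1_f(\Q_p,A)$ is free of rank one.
\end{proof}

Thus a free module of eigenclasses, over $\cO$ or $\cO_m$, has a direct summand of corank at most one that vanishes at $v$.

Let $w$ be a place of $K$ above $\Xi_s$. A class in $H^1_f(K_w,A)$ is a \emph{universal norm} if it is a corestriction from $H^1_f(L,A)$ for all finite unramified $p$-extensions $L/K_w$.

\begin{lemma}\label{norms}
The universal norms have finite index in $H^1_f(K_w,A)$. Under {\rm(H4)} the index is $1$.
\end{lemma}

\begin{proof}
If $w\nmid p$ the group is finite, and unramified classes are universal norms. Let $w\,|\,p$, so that $K_w=\Q_p$, and let $t_V$ be the tangent space of $V$. By the Weil bounds, the exponential of \cite{BK} is an isomorphism $L\otimes_{\Q_p}t_V\to H^1_f(L,V)$. It carries traces to corestrictions. For $j$ large, it is the connecting map of the sequence of Banach representations
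\[ 0\to\Q_p\to\mathrm{Fil}^{-j}B_{\rm cris}^{\varphi=1}\to\mathrm{Fil}^{-j}B_{\rm dR}/B_{\rm dR}^+\to0 \]
tensored with $V$. For $x\in t_V$ the sets $\cO_Lx$ are bounded uniformly in the unramified extension $L$. By the open mapping theorem they have uniformly bounded lifts, which give uniformly bounded cocycles. So for all small $x$ we have $\exp(\cO_Lx)\subset H^1_f(L,A)$ for every $L$. Then $\exp(x)$ is a universal norm, because the trace $\cO_L\to\Z_p$ is onto.

Under (H4) we have $p>k$. By \cite[Lemma 4.5]{BK}, $H^1_f(L,A)$ is then the cokernel of the injective map $1-\varphi:\cO_L\otimes_{\Z_p}\mathrm{Fil}^0\mathbf D\to\cO_L\otimes_{\Z_p}\mathbf D$, where $\mathbf D$ is the Fontaine--Laffaille module of $A$. It is therefore cohomologically trivial for $\Gal(L/\Q_p)$. As restriction is injective, corestriction is onto.
\end{proof}

We also need an explicit invariant map. Let $G_{K_\lambda}$ act trivially on $M$, and let $\xi$ be a normalized $2$-cocycle with values in $M(1)$ such that $\xi(g,h)$ depends on $h$ only modulo inertia. The Hochschild--Serre isomorphism $H^2\simeq H^1(\hat\Z,H^1(\text{inertia}))$ sends $\xi$, up to sign, to $\phi_\ell\mapsto\xi(\cdot\,,\phi_\ell)$. We may therefore choose $\sigma_\ell$ so that, for all such $\xi$,
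\begin{equation}\label{inv}
\inv_\lambda(\xi)=\xi(\sigma_\ell,\phi_\ell)\in M.
\end{equation}

\subsection{Heegner cycles}\label{heegner}

Let $y_S$ be $S^{1-k/2}$ times the Abel--Jacobi image of the cycle of \cite[\S5]{Nek}, which is built from the graph of $S\sqrt D$ on an elliptic curve with CM by the order of conductor $S$. The unit factor puts the norm relation in the form used in \cite{LV}. We have $y_S\in\Sel(K_S)$ by \cite[Corollary 2.7]{LV}. By \cite[Propositions 6.1 and 6.2]{Nek} (see also \cite[Proposition 3.1]{LV} and \cite[\S4]{CH}), the following relations hold, where $\ell\,|\,S$:
\begin{itemize}
\item[(E1)] $\cores_{K_S/K_{S/\ell}}(y_S)=\alpha_\ell\,y_{S/\ell}$;
\item[(E2)] $(\gamma y_S)(\phi_\ell)=F_\ell\cdot(\gamma y_{S/\ell})(\phi_\ell)$ in $A/(\phi_\ell-1)A$ for all $\gamma\in\Gamma_S$;
\item[(E3)] $\tau y_S=\varepsilon\gamma y_S$ for some $\gamma\in\Gamma_S$.
\end{itemize}

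Let $\Delta$ be a $p$-group quotient of $\Gamma_S$, and let $G_K$ act on $\cO[\Delta]$ by multiplication. Write $\mathbf y_S:=\cores_{K_S/K}(y_S\otimes1)\in H^1(K,A\otimes\cO[\Delta])$. The restriction of $\mathbf y_S$ to $K_S$ is the image of $\theta_S$. By (E1), $\mathbf y_S\equiv\alpha_\ell\mathbf y_{S/\ell}$ modulo $x_\ell:=\sigma_\ell-1$.

\begin{lemma}\label{local}
If $\ell\,|\,S$ then
\[ (\phi_\ell-1)\mathbf y_S(\sigma_\ell)=x_\ell\,\mathbf y_S(\phi_\ell),\qquad\mathbf y_S(\sigma_\ell)\equiv x_\ell F_\ell^{-1}\mathbf y_{S/\ell}(\phi_\ell)\pmod{x_\ell^2}, \]
where $F_\ell$ acts on the factor $A$ only. If $\ell\in\cK_m$ then $\mathbf y_S(\phi_\ell)\equiv0\pmod{\pi^m,x_\ell^2}$.
\end{lemma}

\begin{proof}
Drop the index $\ell$ and put $\mathbf N:=\sum_{i=0}^\ell\sigma^i$. By (E2) there is $u\in A\otimes\cO[\Delta]$ with
\begin{equation}\label{phi}
\mathbf y_S(\phi)=\mathbf NF\mathbf y_{S/\ell}(\phi)+(\phi-1)u.
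\end{equation}
This gives the last claim. The cocycle $z:=\mathbf y_S-du$ is tamely ramified and $z(\phi)$ is fixed by $\sigma$. So $\phi\sigma=\sigma^{\ell^2}\phi$ yields $\bigl(\phi-\sum_{i<\ell^2}\sigma^i\bigr)z(\sigma)=0$. The eigenvalues of the sum are $1$ or $\ell^2$, while those of $\phi$ have absolute value $\ell$. Hence $z(\sigma)=0$, that is, $\mathbf y_S(\sigma)=xu$. Multiplying \eqref{phi} by $x$ proves the first claim.

Since $\alpha-(\ell+1)F=-\ell F^{-1}(\phi-1)$ on $A$, reducing \eqref{phi} modulo $x$ gives $u\equiv-\ell F^{-1}\mathbf y_{S/\ell}(\phi)$. To conclude, note that $(\ell+1)x\in(x^2)$.
\end{proof}

\section{Divisibility of Heegner classes}

\subsection{Two applications of \v Cebotarev's theorem}

Put $\cH:=G_{K(A)}$.

\begin{lemma}\label{cheb}
Let $H=H^+\oplus H^-$ be a finite $\tau$-stable submodule of $H^1(K,A_m)$.
\begin{enumerate}
\item The evaluation map $\cH\to\Hom_\cO(H,A_m)$ is onto.
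\item Given linear forms $f^\pm:H^\pm\to\cO_m$ and $m'\geq m$, there are infinitely many $q\in\cK_{m'}$ such that $s(\phi_q)=f^\pm(s)e^\pm$ for all $s\in H^\pm$, where $e^\pm$ is a basis of the $\pm$-eigenline of $F_q$ on $A_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction to $\cH$ is injective on $H$, because $\zeta$ is central in $\Gal(K(A)/K)$. By Lemma \ref{image}, the image in (1) is an $\End_\cO(A)$-submodule. So it equals $H'\otimes A$ for a submodule $H'\subset\Hom(H,\cO_m)$ with trivial annihilator in $H$, and (1) follows by duality. For (2), take $F_q$ close to $\tau h$ for a suitable $h\in\cH$, and use $s((\tau h)^2)=(1\pm\tau)s(h)$.
\end{proof}

Let $G_\Xi$ be the Galois group over $\Q$ of the maximal extension unramified outside $\Xi\cup\{\infty\}$. We regard elements of $\Sel^+$ and $\Sel^-$ as cocycles on $G_\Xi$, vanishing at $\zeta$, with values in $A$ and $A\otimes\chi$ respectively. Fix bases $a_0,\dots,a_\varrho$ of $\Sel^\delta$ and $b_1,b_2,\dots$ of $\Sel^{-\delta}$.

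By the choice of $\Xi$, the group $H^2(G_\Xi,\cO(1)\otimes\chi)$ injects into the sum of its local counterparts, in which cup products of Selmer classes vanish. So we can fix $1$-cochains $\bc_{a,b}:G_\Xi\to\cO(1)\otimes\chi$, bilinear in $(a,b)\in\Sel^\delta\times\Sel^{-\delta}$, such that $d\bc_{a,b}=a\cup b$. Explicitly,
\begin{equation}\label{cochain}
\bc_{a,b}(gh)=\bc_{a,b}(g)+g\,\bc_{a,b}(h)-\langle a(g),g\,b(h)\rangle.
\end{equation}
Fix also cocycles $u_l$ representing a basis of $H^1(G_\Xi,\cO(1)\otimes\chi)=(\cO_{K,\Xi}^\times\otimes_\Z\cO)^-$, which is free of rank $\#\Xi_s$. Whenever $g^2-1$ is invertible on $V$, put
\[ h_g(a,b):=\bc_{a,b}(g^2)-\bigl\langle(g^2-1)^{-1}a(g^2),b(g^2)\bigr\rangle. \]
For $g=F_q$ this will be the local height at $q$.

\begin{proposition}\label{generic}
Let $t\geq1$. There is a finite set $Q\subset\cS$, disjoint from any given finite set, with the following properties.
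\begin{enumerate}
\item $p^t\,|\,q+1$ and $\alpha_q\in\cO^\times$ for all $q\in Q$.
\item For suitable choices of the $F_q$, the matrix with rows
\[ \bigl((u_l(\phi_q))_l,\ (h_{F_q}(a_i,b_j))_{i,j}\bigr),\qquad q\in Q, \]
is square and invertible over $\cO$.
\end{enumerate}
\end{proposition}

\begin{proof}
The element $g_0$ of Lemma \ref{image} acts trivially on $\cO(1)\otimes\chi$, and $g_0^2-1$ is invertible on $A$. By \v Cebotarev's theorem, it suffices to show that the functions $u_l(g^2)$ and $h_g(a_i,b_j)$ of $g\in g_0\cH$ are linearly independent modulo $\pi$. Take a relation with coefficients $\beta_l,\beta_{ij}\in\cO_1$, and put $\bc:=\sum\beta_lu_l+\sum\beta_{ij}\bc_{a_i,b_j}$.

Let $\cH_1\subset\cH$ be the common kernel of the $a_i$ and the $b_j$. For $h\in\cH_1$, replacing $g_0$ by $g_0h$ does not change the second term of $h_g$, while $\bc((g_0h)^2)=\bc(g_0^2)+2\bc(h)$ by \eqref{cochain}. Hence $\bc$ vanishes on $\cH_1$, and $\bc|_\cH$ factors through the abelian group $\cH/\cH_1\subset A^r$. By \eqref{cochain} again, $\sum\beta_{ij}\langle a_i(h),b_j(h')\rangle$ is symmetric in $h,h'\in\cH$. By Lemma \ref{cheb} we can arrange that all $b_j(h)$ and $a_i(h')$ vanish modulo $\pi$, while the $a_i(h)$ and $b_j(h')$ are arbitrary. So all $\beta_{ij}$ are zero.

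Now $\bc$ is a cocycle. Its restriction to $\cH$ is invariant under conjugation by $\zeta$, which acts as $-1$ on $\cH/\cH_1$, so this restriction is zero. Thus $\bc$ is inflated from $\Gal(K(A)/\Q)$. The central subgroup $\Gal(K(A)/\Q(A))$ acts on the coefficients through $-1$, so the class of $\bc$ is trivial. Hence all $\beta_l$ are zero.
\end{proof}

\subsection{Separating the decomposition groups}\label{separate}

Fix integers $t\geq m\geq1$ and a set $Q$ as above. Write $Q=Q_0\sqcup Q_1$ in such a way that the matrix $(u_l(\phi_q))_{q\in Q_0}$ is invertible. Note that $H^1(K_w,A_m)=0$ for $w$ above $Q$. For $v\in\Xi_s$ let $\sigma_v$ be a Frobenius at a fixed place above $v$.

By class field theory, the $p$-part of $\Gamma_S$ is the cokernel of the map
\[ (\cO_{K,\Xi}^\times\otimes_\Z\Z_p)^-\longrightarrow\bigoplus_{v\in\Xi_s}\Z_p\,\sigma_v\oplus\bigoplus_{\ell\mid S}\bigl(\Z_p/(\ell+1)\bigr)\sigma_\ell \]
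given by valuations and residues. The residue of a unit at $q\in Q_0$, modulo $p$-th powers, is the value of its Kummer cocycle at $\phi_q$. So, modulo $p^t$, the source maps isomorphically onto the summands indexed by $Q_0$. For $S$ prime to $Q_0$ we obtain
\begin{equation}\label{product}
\Gamma_{SQ_0}/p^t=\prod_{v\in\Xi_s\cup S}\Delta_v.
\end{equation}
Here $\Delta_v$ is generated by $\sigma_v$; its order is $p^t$ if $v\in\Xi_s$ and $\gcd(p^t,v+1)$ otherwise.

Let $U$ be a finite subset of $\Xi_s\cup(\cS_p\smallsetminus Q_0)$, and let $S:=U\smallsetminus\Xi$. In the quotient $\Delta_U:=\prod_{v\in U}\Delta_v$ of \eqref{product}, the decomposition group at $v\in U$ is $\Delta_v$, and \emph{the places above $\Xi\smallsetminus U$ split completely}. Put $R_U:=\cO_m[\Delta_U]$, with augmentation ideal $I_U$ and associated graded ring $\cG_U=\bigoplus_d\cG_U^d$. We write $x_v$ for $\sigma_v-1$ and also for its class in degree one.

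Let $z_U\in H^1(K,A\otimes R_U)$ be the image of $\alpha_{Q_0}^{-1}\mathbf y_{SQ_0}$. Let $\mathrm{pr}_v$ be the endomorphism of $R_U$ that kills $\Delta_v$, and put $\alpha_v:=1$ for $v\in\Xi_s$. Then $\mathrm{pr}_v(z_U)=\alpha_vz_{U\smallsetminus v}$. Applying $\prod_{v\in U'}(1-\mathrm{pr}_v)$ to monomials shows that, for $U'\subset U$,
\begin{equation}\label{new}
\bigl\{y\in\cG_U^d:\mathrm{pr}_v(y)=0\text{ for all }v\in U'\bigr\}=\Bigl(\prod_{v\in U'}x_v\Bigr)\cG_U^{d-\#U'}.
\end{equation}
In particular, this module is zero if $\#U'>d$.

\subsection{Kolyvagin classes}

Let $n\subset\cK_m$ be finite and disjoint from $U$; we write $nq$ for $n\cup\{q\}$. The cocycle $z_{U\cup n}$ is killed by $\mathrm{pr}_q$ for all $q\in n$. Its image over $R_U[x_q]_{q\in n}/(x_q^2)$ therefore has the form $\kappa_{U,n}\prod_{q\in n}x_q$, with
\[ \kappa_{U,n}\in H^1(K,A\otimes R_U). \]
Lemma \ref{local} gives
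\begin{equation}\label{fs}
\kappa_{U,nq}(\sigma_q)=F_q^{-1}\kappa_{U,n}(\phi_q),\qquad\kappa_{U,nq}(\phi_q)=0.
\end{equation}
If $\kappa_{U,n}\in I_U^d$ then, by (E3), its image in $H^1(K,A\otimes\cG_U^d)$ has sign $\varepsilon(-1)^{d+\#n}$ under $\tau$.

The class $\kappa_n:=\kappa_{\emptyset,n}\in H^1(K,A_m)$ is the usual Kolyvagin class. Indeed, extracting the coefficient of $\prod x_q$ from $\theta_{nQ_0}$ shows that $\kappa_n$ restricts to $\sum_\gamma\gamma\prod_{q\in n}\bigl(\sum_{i=1}^qi\sigma_q^i\bigr)y_n$, where $\gamma$ runs over lifts of the elements of $\Gamma_1$. In particular $\kappa_n$ does not depend on $Q$. It satisfies the Bloch--Kato conditions outside $n$, because $\Xi$ splits completely in $\Delta_n$.

\begin{lemma}\label{recip}
Let $e\leq m$, and let $J'\subset J$ be ideals of $R_U$ with $(\pi^e,I_U)J\subset J'$. Suppose that $\kappa_{U,nq}\in J$ and that $b\in H^1_f(K,A_e)$ vanishes at $U\cup n$. Then $\langle F_q^{-1}\kappa_{U,n}(\phi_q),b(\phi_q)\rangle=0$ in $J/J'$.
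\end{lemma}

\begin{proof}
By \eqref{inv} and \eqref{fs}, this element is the invariant at $q$ of $\kappa_{U,nq}\cup b\in H^2(K,(J/J')(1))$. We check that all other invariants vanish. Above $U\cup n\cup Q_0$ the class $b$ is trivial. At a place $w$ above $\Xi\smallsetminus U$, the class $\kappa_{U,nq}$ lies in $H^1_f(K_w,A)\otimes R_U$, so it is orthogonal to a lift of $b$ to $H^1_f(K_w,A)$. The invariant is then zero in $R_U$, hence in $J$, since $H^2(K_w,M(1))=M$ functorially in the trivial module $M$. At the remaining places both classes are unramified.
\end{proof}

\begin{theorem}\label{div}
Let $d\geq-1$ and put $\eta:=-\varepsilon(-1)^{d+\#n}$. Suppose that $H^1_f(K,A_m)^\eta$ contains a free $\cO_m$-module of rank $d+1$ that vanishes at $n$. Then $\kappa_{U,n}\in I_U^{d+1}$.
\end{theorem}

\begin{proof}
We use induction on $d$, the case $d=-1$ being empty, and then on $\#U$. For any $q\in\cK_m$ outside $U\cup n$, Lemma \ref{cyclic} shows that the pair $(d-1,nq)$ satisfies the hypothesis. Hence $\kappa_{U,nq}\in I_U^d$. By \eqref{fs}, $\kappa_{U,n}(\phi_q)\in A\otimes I_U^d$ for all such $q$. A non-zero leading term of $\kappa_{U,n}$ in degree less than $d$ would contradict this, by Lemma \ref{cheb}. So $\kappa_{U,n}\in I_U^d$.

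Let $\bar\kappa\in H^1(K,A\otimes\cG_U^d)^{-\eta}$ be its image, and suppose that $\bar\kappa\neq0$. By induction $\mathrm{pr}_v(\bar\kappa)=0$ for all $v\in U$, so $\#U\leq d$ by \eqref{new}. Lemma \ref{cyclic} then provides $b\in H^1_f(K,A_m)^\eta$ of order $\pi^m$ that vanishes at $U\cup n$. Embed $\cG_U^d$ in a power of $\cO_m$. By Lemma \ref{cheb} there is $q$ such that $\bar\kappa(\phi_q)\neq0$ and $b(\phi_q)$ has order $\pi^m$. These two values lie in opposite eigenspaces for $F_q$, so they pair non-trivially. This contradicts Lemma \ref{recip}.
\end{proof}

\subsection{Kolyvagin's invariants}\label{invariants}

Let $M_j$ be the infimum of the integers $m\geq0$ such that $\kappa_n\neq0$ in $H^1(K,A_{m+1})$ for some $n\subset\cK_{m+1}$ with $\#n=j$. By \eqref{fs} and Lemma \ref{cheb}, $M_j\geq M_{j+1}$. Put $M_\infty:=\inf_jM_j$. The next result is Kolyvagin's structure theorem (\cite{Kol}, \cite{McC}; see \cite{Mas} for higher weight). We give the argument because our hypotheses are different.

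\begin{proposition}\label{structure}
Suppose that $M_\infty<\infty$. Then $M_\varrho<\infty$, and for every $m$ it is attained by some $n\subset\cK_m$. If $|r^+-r^-|=1$ then $2M_\varrho=2M_\infty+\length\Sha$.
\end{proposition}

\begin{proof}
We first show how to exchange primes. Let $\kappa_n\neq0$ in $H^1(K,A_m)$ and let $\ell\in n$. For $i\leq m$, let $H_i\subset H^1(K,A_i)$ consist of the classes of sign opposite to that of $\kappa_n$ that are Bloch--Kato outside $n$ and vanish on $\phi_{\ell'}$ for $\ell'\in n\smallsetminus\ell$. Let $H_i^0\subset H_i$ be the kernel of localization at $\ell$. The conditions away from $\ell$ are self-dual, so $\length H_i=\length H_i^0+i$ by Poitou--Tate duality. Also $H_i=H_m[\pi^i]$ and $H_i^0=H_m^0[\pi^i]$. Hence $H_m$ contains an element $s$ of order $\pi^m$.

Given $m'\geq m$, choose $q\in\cK_{m'}$ such that $s(\phi_q)$ has order $\pi^m$ and $\kappa_n(\phi_q)\neq0$. The invariant of $\kappa_{nq}\cup s$ is non-zero at $q$ and zero outside $\{q,\ell\}$, so it is non-zero at $\ell$. By \eqref{fs}, $\kappa_{nq\smallsetminus\ell}\neq0$. In particular, every finite $M_j$ is attained by some $n\subset\cK_{m'}$, for any $m'$.

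Write $H^1_f(K,W)^\pm\simeq\bigoplus_i\pi^{-e_i^\pm}\cO/\cO$ with $\infty\geq e_1^\pm\geq e_2^\pm\geq\cdots$. Let $j\geq1$ with $M_j<\infty$, and put $\eta:=\varepsilon(-1)^j$. We claim that
\begin{equation}\label{ineq}
e_j^\eta\leq M_{j-1}-M_j\leq e_{j+1}^\eta.
\end{equation}
Let $e\geq1$ be an integer and work modulo $\pi^m$ with $m:=M_j+e$.

Suppose that $e\leq e_j^\eta$ and $\#n=j-1$. There is $b\in H^1_f(K,A_e)^\eta$ of order $\pi^e$ that vanishes at $n$. Since $\kappa_{nq}\in\pi^{M_j}\cO_m$ for all $q$, Lemmas \ref{cheb} and \ref{recip} force $\kappa_n=0$. Together with the exchange of primes, this gives $M_{j-1}\geq m$, which is the first inequality.

Suppose instead that $m\leq M_{j-1}$. If $\#n=j$, then $\kappa_n$ vanishes at $n$ by \eqref{fs}, so it lies in $H^1_f(K,A_m)^\eta[\pi^e]$. Start with a set $n_0\subset\cK_m$ attaining $M_j$. Working modulo $\pi^{M_j+1}$, exchange its primes in turn for $q_1,\dots,q_j\in\cK_m$, obtaining sets $n_1,\dots,n_j$. Each $\kappa_{n_i}$ has order $\pi^e$ and vanishes at $q_1,\dots,q_i$, while $\kappa_{n_{i-1}}(\phi_{q_i})$ has order $\pi^e$. So these classes span a free $\cO_e$-module of rank $j+1$, which gives the second inequality.

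As $e_{j+1}^\eta\leq e_j^\eta$, equality holds throughout \eqref{ineq}. By \eqref{sign}, these numbers are finite for $j>\varrho$. Summing over $j>\varrho$ gives
\[ 2(M_\varrho-M_\infty)=\sum_{i>\varrho}e_i^{-\delta}+\sum_{i>\varrho+1}e_i^\delta, \]
and the right hand side is $\length\Sha$ if $r^{-\delta}=\varrho$.
\end{proof}

\section{Theta elements}

\subsection{Order of vanishing and rationality}

\begin{proposition}\label{order}
One has $z_U\in I_U^\varrho$, and the image $\Theta_U$ of $z_U$ in $H^1(K,A\otimes\cG_U^\varrho)$ lies in $\Sel^\delta\otimes\,\cG_U^\varrho$.
\end{proposition}

\begin{proof}
The module $\Sel^\delta\otimes\,\cO_m$ is free of rank $\varrho+1$. By \eqref{sign}, Theorem \ref{div} applies with $d=\varrho-1$ and $n=\emptyset$, which gives the first claim. The class $\Theta_U$ has sign $\delta$.

If $\Sel^\delta\otimes\,\cO_m$ vanishes at $q\in\cK_m\smallsetminus U$, the theorem also applies with $d=\varrho$ and $n=\{q\}$. Then \eqref{fs} shows that $\Theta_U(\phi_q)=0$. Write $\cG_U^\varrho$ as a direct sum of ideals $\pi^i\cO_m$. By Lemma \ref{cheb}, each component of $\Theta_U$ is killed by every linear form that kills $\Sel^\delta\otimes\,\cO_m$, so it lies in $\Sel^\delta\otimes\,\cO_m$. Being killed by $\pi^{m-i}$, it lies in $\Sel^\delta\otimes\,\pi^i\cO_m$.
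\end{proof}

\begin{theorem}\label{theta}
For every $S$ one has $\theta_S\in\Sel(K_S)\otimes I_S^\varrho$, and the image $\tilde\theta_S$ of $\theta_S$ modulo $I_S^{\varrho+1}$ lies in $\Sel^\delta\otimes\,I_S^\varrho/I_S^{\varrho+1}$.
\end{theorem}

\begin{proof}
For $\varrho=0$ this follows from (E1) and (E3), so let $\varrho\geq1$. The rings $\cO[\Gamma_S]/I_S^d$ depend only on the $p$-part of $\Gamma_S$. By (E1) we may therefore assume that $S\subset\cS_p$. Take $m$ so large that $\pi^mI_S\subset I_S^{\varrho+1}$. Take $t$ so large that $p^t$ kills the $p$-part of $\Gamma_S$, and take $Q$ prime to $S$. Then $z_{\Xi_s\cup S}$ maps to $\mathbf y_S$ modulo $\pi^m$, and reduction modulo $\pi^m$ does not change $I_S^\varrho/I_S^{\varrho+1}$. As $m$ can be arbitrarily large, both claims follow from Proposition \ref{order} and \eqref{inject}.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

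For $T\,|\,S$ let $\mathbf N_{S/T}:\cO[\Gamma_T]\to\cO[\Gamma_S]$ send a group element to the sum of its preimages. This map respects the augmentation filtrations. On graded pieces it amounts to choosing any lift and multiplying by $\prod_{\ell\mid S/T}(\ell+1)$. We have
\begin{equation}\label{pm}
\theta_S^\pm=\sum_{T\mid S}(\pm1)^{\#T}\mathbf N_{S/T}(\theta_T).
\end{equation}
So Theorem \ref{theta} also holds for $\theta_S^\pm$, with leading coefficients $\tilde\theta_S^\pm$. This proves (1) and (2).

For (3), take $m>2M_\varrho$, a set $n\subset\cK_m$ attaining $M_\varrho$, and $S=nQ_0$; there are infinitely many such $S$. By \eqref{new}, $\Theta_n=\kappa_n\prod x_q$, and $\kappa_n\in\Sel^\delta\otimes\,\cO_m$. Map $\cO[\Gamma_S]$ to $\cO_m[x_q]_{q\in n}/(x_q^3)$. In degree $\varrho$, only the term $T=S$ of \eqref{pm} survives. Hence the coefficient of $\cL_S$ in degree $2\varrho$ maps to a unit multiple of $(\kappa_n\otimes\kappa_n)\prod x_q^2$, which is non-zero. \qed

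\section{Regulators and leading coefficients}

In this section $a\in\Sel^\delta$ and $b\in\Sel^{-\delta}$. As suggested in \cite{LV}, we build the heights from mixed extensions, here encoded by the cochains $\bc_{a,b}$, and from local norms. The construction follows \cite{MT} and \cite{Nek-heights}.

\subsection{Local heights}

Let $w$ lie above $v\in\Xi_s$. Let $\omega:G_{K_w}\to\Z_p$ be the unramified character such that $g$ maps to $\sigma_v^{\omega(g)}$ in the $p$-part of each $\Gamma_S$; it sends Frobenius to $1$ at the fixed place above $v$ and to $-1$ at the other.

Suppose that $b$ is a universal norm at $w$. By compactness and Shapiro's lemma, $b$ lifts to a cocycle $\tilde b=b+Yb'+\cdots$ of $G_{K_w}$ with values in $A\otimes\cO[[Y]]$, which comes from Bloch--Kato classes at each finite level. Here $g$ acts on $\cO[[Y]]$ by $(1+Y)^{-\omega(g)}$. Put
\[ \xi_a(g,h):=\bigl\langle a(g),\,gb'(h)-\omega(g)\,gb(h)\bigr\rangle. \]
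Consider an $\cO[[Y]]$-module $M'\oplus M''$ with $YM'\subset M''$ and $YM''=0$, on which $g$ acts by $(1+Y)^{\omega(g)}$. If $z'+z''$ is a cocycle with values in $A\otimes(M'\oplus M'')$, then
\begin{equation}\label{component}
\text{the $M''$-component of }(z'+z'')\cup\tilde b\text{ is }z''\cup b+Y\xi_{z'}.
\end{equation}

If $a$ is also a universal norm, apply this to the reduction $a+Ya'$ of a similar lift of $a$. Bloch--Kato classes are mutually orthogonal, so $\inv_w(a'\cup b+\xi_a)=0$. Hence
\[ h_w(a,b):=\inv_w(\omega\cup\bc_{a,b}+\xi_a)=\inv_w(\omega\cup\bc_{a,b}-a'\cup b). \]
The first expression is linear in $a$. The second is linear in $b$ and independent of $\tilde b$. By Lemma \ref{norms}, they define a bilinear form $h_w:\Sel^\delta\times\Sel^{-\delta}\to F_\p$. When $b$ is a universal norm, the first expression is valid for all $a$ and $h_w(a,b)\in\cO$. Put $h_v:=\sum_{w\mid v}h_w$.

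For $\ell\in\cS_p$ put
\[ h_\ell:=h_{F_\ell},\qquad h'_\ell(a,b):=\bc_{a,b}(\phi_\ell)+\bigl\langle a(\phi_\ell),\phi_\ell(\phi_\ell-1)^{-1}b(\phi_\ell)\bigr\rangle. \]
These are the values at $\phi_\ell$ of the cocycles obtained by correcting $\bc_{a,b}$ with a local trivialization of $a$, respectively of $b$. The first is integral if $a$ vanishes at $\lambda$, and the second if $b$ does. For $\ell\in\cS\smallsetminus\cS_p$ put $h_\ell=h'_\ell=0$. The polar parts of these forms have rank at most one, as the next lemma shows.

\begin{lemma}\label{polar}
For $\ell\in\cS$ there are $\cO$-valued bilinear forms $g_\ell,g'_\ell$, $\cO$-valued linear forms $\nu_\ell,\mu_\ell$ and scalars $s_\ell,s'_\ell\in F_\p$ such that
\[ h_\ell=g_\ell-s_\ell\,\nu_\ell\otimes\mu_\ell,\qquad h'_\ell=g'_\ell-s'_\ell\,\nu_\ell\otimes\mu_\ell, \]
and such that, modulo $(\ell+1)\cO$,
\[ g_\ell\equiv g'_\ell,\qquad E_\ell^{-\delta}s_\ell\equiv-\delta,\qquad E_\ell^\delta s'_\ell\equiv\delta. \]
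\end{lemma}

\begin{proof}
Drop the index $\ell$. If $\ell\notin\cK_1$, take $\nu=\mu=0$, $g=h$, $g'=h'$, $s=-\delta/E^{-\delta}$ and $s'=\delta/E^\delta$. This works for $\ell\in\cS_p$ because $\phi-1$ is then invertible on $A$ and
\[ (h'-h)(a,b)=(\ell^2-1)\bigl\langle(\phi-1)^{-1}a(\phi),(\phi-1)^{-1}b(\phi)\bigr\rangle. \]

Let $\ell\in\cK_1$. By Hensel's lemma, $A$ has a basis $e,e'$ of eigenvectors of $F$ with $\langle e,e'\rangle=1$ and eigenvalues $\beta\equiv\delta$, $\beta'\equiv-\delta\pmod\pi$. Put $\vartheta:=\beta-\beta^{-1}$ and $\vartheta':=\beta'-\beta'^{-1}$. Since $\beta\beta'=\ell$, we have $\vartheta\equiv\vartheta'\pmod{\ell+1}$. As $a(\phi)=(1+\delta F)a(F)$ and $b(\phi)=(1-\delta F)b(F)$, there are integral linear forms $\nu,\nu_0,\mu,\mu_0$ such that
\begin{equation}\label{coordinates}
a(\phi)=\beta\nu(a)e+\vartheta'\nu_0(a)e',\qquad b(\phi)=\vartheta\mu_0(b)e+\mu(b)e'.
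\end{equation}
Substitution gives the required expressions, with $s=1/\vartheta$, $s'=-\ell/\vartheta'$ and
\[ g(a,b)=\bc_{a,b}(\phi)+\beta'^{-1}\vartheta\,\nu_0(a)\mu_0(b),\qquad g'(a,b)=\bc_{a,b}(\phi)-\beta\vartheta'\,\nu_0(a)\mu_0(b). \]
The congruences follow from $\beta'^{-1}\equiv-\beta$ and from the identities
\[ \frac{E^{-\delta}}{\vartheta}=-\delta\,\frac{\beta-\delta\ell}{\beta+\delta},\qquad\frac{E^\delta}{\vartheta'}=\delta\,\frac{\beta'+\delta\ell}{\beta'-\delta}.\qedhere \]
\end{proof}

We keep the forms constructed in this proof.

\subsection{The pairing and its regulator}\label{pairing}

Introduce indeterminates $X_v$ for $v\in\Xi_s\cup\cS$. The \emph{value} of a polynomial with coefficients in $\cO$ is its image in $\bigoplus_dI_S^d/I_S^{d+1}$ under $X_v\mapsto\sigma_v-1$. Note that $(\ell+1)X_\ell$ has value zero. Define a bilinear form $\mathbf H_S$ on $\Sel(K)$ by declaring both eigenspaces isotropic, as is forced on anticyclotomic heights by complex conjugation, and setting
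\begin{align*}
\mathbf H_S(a,b)&:=\mathbf h'_S(a,b):=\sum_{v\in\Xi_s}h_v(a,b)X_v+\sum_{\ell\mid S}h'_\ell(a,b)X_\ell,\\
\mathbf H_S(b,a)&:=\mathbf h_S(a,b):=\sum_{v\in\Xi_s}h_v(a,b)X_v+\sum_{\ell\mid S}h_\ell(a,b)X_\ell.
\end{align*}

Under (H4), $\mathbf H_S$ is integral on $\Sel(K)\times\Sel_S(K)$ by Lemma \ref{norms}, and we define $\langle\cdot\,,\cdot\rangle_S$ to be its value. These pairings are compatible with the maps $\Gamma_S\to\Gamma_T$, because $\sigma_\ell$ is trivial in $\Gamma_T$ for $\ell\nmid T$.

Let $P_1,\dots,P_r$ be the basis of $\Sel(K)$ formed by the $a_i$ and then the $b_j$. The module $\bigoplus_{\lambda\mid S}H^1_f(K_\lambda,A)$ has length $\ord_\pi(E_S^+E_S^-)$. So we can choose a basis $P'_1,\dots,P'_r$ of $\Sel_S(K)$ whose determinant with respect to the $P_i$ is $E_S^+E_S^-/|B(S)|_\pi$. As in \cite{Dar} and \cite{LV}, put
\[ \Reg(S):=\sum_{i,j}(-1)^{i+j}P_i\otimes P'_j\otimes\det\bigl(\langle P_{i'},P'_{j'}\rangle_S\bigr)_{i'\neq i,\,j'\neq j}. \]
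Even without (H4) we have the polynomial
\[ \mathbf R_S:=\sum_{i,j}(-1)^{i+j}P_i\otimes P_j\otimes\det\bigl(\mathbf H_S(P_{i'},P_{j'})\bigr)_{i'\neq i,\,j'\neq j} \]
with coefficients in $\Sel(K)^{\otimes2}\otimes F_\p$. These expressions are alternating and multilinear in each of the two bases. Hence, under (H4),
\begin{equation}\label{value}
|B(S)|_\pi\cdot\Reg(S)\text{ is the value of the integral polynomial }E_S^+E_S^-\mathbf R_S.
\end{equation}

\subsection{A reciprocity law}

We return to the setting of \S\ref{separate}, and extend all forms linearly to $\Sel^\delta\otimes\,\cG_U$.

\begin{proposition}\label{law}
Suppose that $b$ is a universal norm at the places above $U\cap\Xi$. Then, in $\cG_U^{\varrho+1}$,
\[ \sum_{v\in U\cap\Xi}x_vh_v(\Theta_U,b)+\sum_{\ell\in(U\smallsetminus\Xi)\cup Q_0}x_\ell\,g_\ell(\Theta_U,b)=\sum_{\ell\in U\smallsetminus\Xi}\mu_\ell(b)\,\mathbf u_\ell, \]
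where $\mathbf u_\ell-x_\ell\nu_\ell(\Theta_{U\smallsetminus\ell})$ is represented by an element of $x_\ell^2R_U\cap I_U^{\varrho+1}$.
\end{proposition}

\begin{proof}
The eigenspaces of $*$ split the $\cO$-module $I_U^\varrho/I_U^{\varrho+2}$ as $\cG_U^\varrho\oplus\cG_U^{\varrho+1}$. Write the image of $z_U$ accordingly as $\Theta+z''$, where $\Theta=\Theta_U$. Let $\psi:G_K\to\cG_U^1$ be the homomorphism $g\mapsto g-1$. The cocycle relation for $z_U$ says that $dz''=-\psi\cup\Theta$. Hence
\[ \xi:=\psi\cup\bc_{\Theta,b}-z''\cup b \]
is a $2$-cocycle with values in $\cG_U^{\varrho+1}(1)$. Its local invariants add up to zero, and they vanish outside $\Xi\cup U\cup Q_0$. We compute the others.

At a place above $\Xi\smallsetminus U$ we have $\psi=0$, and the invariant vanishes as in Lemma \ref{recip}. At a place $w$ above $v\in U\cap\Xi$, the invariant of $z_U\cup\tilde b$ (with $Y\mapsto x_v$) is zero in $R_U$, hence in $I_U^\varrho$. By \eqref{component} we get $\inv_w(\xi)=x_vh_w(\Theta,b)$.

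Let $\ell\in(U\smallsetminus\Xi)\cup Q_0$, drop the index $\ell$, and put $u:=z''(\sigma)$. As $\Theta(\sigma)=0$, this is the class of $z_U(\sigma)\in A\otimes I_U^{\varrho+1}$. By \eqref{inv} and Lemma \ref{local},
\[ \inv_\lambda(\xi)=x\,\bc_{\Theta,b}(\phi)-\langle u,b(\phi)\rangle,\qquad(\phi-1)u=x\,\Theta(\phi). \]
If $\ell\notin\cK_1$ then $\phi-1$ is invertible and the invariant is $x\,g(\Theta,b)$; we put $\mathbf u_\ell:=0$.

If $\ell\in\cK_1$, write $u=e\otimes\mathbf u+e'\otimes\mathbf u'$ in the basis of \eqref{coordinates}. By Lemma \ref{local} and \eqref{new}, $u$ is a multiple of $x$, so it is killed by $\ell+1$. Therefore
\[ \vartheta\mathbf u'=\vartheta'\mathbf u'=\beta'^{-1}\vartheta'x\,\nu_0(\Theta)=\beta'^{-1}\vartheta x\,\nu_0(\Theta). \]
Since $\langle u,b(\phi)\rangle=\mu(b)\mathbf u-\mu_0(b)\vartheta\mathbf u'$, the invariant is $x\,g(\Theta,b)-\mu(b)\mathbf u$. The property of $\mathbf u_\ell:=\mathbf u$ is the $e$-coordinate of the congruence in Lemma \ref{local}.
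\end{proof}

\subsection{The leading coefficient of $\theta_S$}

In this subsection $|r^+-r^-|=1$, so that $\Sel^{-\delta}$ has rank $\varrho$. For a bilinear form $Z$ on $\Sel^\delta\times\Sel^{-\delta}$ with entries $Z_{ij}=Z(a_i,b_j)$, put
\[ \cof(Z):=\sum_{i=0}^\varrho(-1)^ia_i\otimes\det(Z_{i'j})_{i'\neq i}. \]
Then $Z(\cof(Z),b)=0$ for all $b$.

\begin{lemma}\label{algebra}
Let the $Z_{ij}$ be indeterminates, let $M$ be an $\cO$-module, and let $y\in\Sel^\delta\otimes M[Z]$ satisfy $Z(y,b_j)=0$ for $j=1,\dots,s$. Then $y$ has no term of degree less than $s$. If $M=F_\p$ and $y$ is homogeneous of degree $s=\varrho$, then $y\in F_\p\cdot\cof(Z)$.
\end{lemma}

\begin{proof}
The equations are homogeneous in each column $Z_j$, so we may assume that $y$ is too. If $y=\sum a_i\otimes y_i$ does not involve $Z_j$ for some $j\leq s$, then $\sum_iZ_{ij}y_i=0$ forces $y=0$. This proves the first claim, and shows that $y$ is multilinear in the columns in the second. Adjoin a column $Z_0$. The multilinear form $\sum_iZ_{i0}y_i$ vanishes when $Z_0=Z_j$, so it changes sign under each transposition $(0\,j)$. These generate the symmetric group, so the form is a multiple of the determinant.
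\end{proof}

Put
\[ \mathbf P:=\cof\Bigl(Z+\sum_{v\in\Xi_s}h_vX_v\Bigr)\in\Sel^\delta\otimes F_\p[Z,X]. \]
Let $\mathfrak c$ be the set of $C\in F_\p$ such that $C\mathbf P$ is integral. It is a non-zero ideal of $\cO$, equal to $\cO$ under (H4). Let $\partial_\ell$ be the derivative with respect to $Z$ in the direction $\nu_\ell\otimes\mu_\ell$, and put
\[ \mathbf P_S:=\prod_{\ell\mid S}(\alpha_\ell-X_\ell\partial_\ell)\,\mathbf P. \]
Applying the same operator to the identity $(Z+\sum h_vX_v)(\mathbf P,b)=0$ gives, by Leibniz's rule,
\begin{equation}\label{leibniz}
\Bigl(Z+\sum_{v\in\Xi_s}h_vX_v\Bigr)(\mathbf P_S,b)=\sum_{\ell\mid S}\mu_\ell(b)\,X_\ell\,\nu_\ell(\mathbf P_{S/\ell}).
\end{equation}
This has the same shape as Proposition \ref{law}.

\begin{theorem}\label{formula}
There is $C\in\mathfrak c$ such that, for every $S$, the coefficient $\tilde\theta_S$ is the value of $C\mathbf P_S$ at $Z=\sum_{\ell\mid S}g_\ell X_\ell$. Moreover, $\ord_\pi(C)=M_\varrho$.
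\end{theorem}

\begin{proof}
Since $\mathfrak c$ is compact, it suffices to fix $S$ and $m$ and to find a $C$ that works over $\cO_m[\Gamma_T]$ for all $T\,|\,S$. A prime outside $\cS_p$ multiplies both sides by $\alpha_\ell$, so we may assume that $S\subset\cS_p$. Take $t$ large and $Q$ prime to $S$. For $U\subset\Xi_s\cup S$ put
\[ \hat U:=U\cup Q_1,\qquad Z_U:=\sum_{\ell\in(U\smallsetminus\Xi)\cup Q}g_\ell\,x_\ell. \]

\emph{Step 1: the matrix $Z_U$ is generic.} We only use degrees at most $\varrho+1$. For $t$ large, $\cG_{\hat U}$ is in these degrees the polynomial ring over $\cG_U$ in the $x_q$, $q\in Q_1$. Now consider $\cG^1_{Q_1}$, which is free of rank $\#Q_1=\varrho(\varrho+1)$. With $\psi(g)=g-1$ as before, reciprocity for $\psi\cup u_l$ and \eqref{inv} give $\sum_{q\in Q}u_l(\phi_q)x_q=0$ in this module. By Proposition \ref{generic}, the entries of $Z_\emptyset$ therefore generate it, and so form a basis. It follows that the entries of $Z_U$ are free polynomial generators of $\cG_{\hat U}$ over $\cG_U$, in the relevant degrees.

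\emph{Step 2: the constant.} Fix $i$ such that all elements of $\pi^i\Sel(K)$ are universal norms above $\Xi_s$. Consider the $\cO$-linear map
\[ \Phi:y\longmapsto\Bigl(\bigl(Z+\textstyle\sum h_vX_v\bigr)(y,\pi^ib_j)\Bigr)_j \]
on the elements of degree $\varrho$ of $\Sel^\delta\otimes\,\cO[Z,X_v]_{v\in\Xi_s}$. It does not depend on $m$, $t$ or $Q$. By Lemma \ref{algebra} and a linear change of variables, its kernel is $\mathfrak c\mathbf P$. By the theory of elementary divisors there is $m_0$ such that $\Phi(y)\equiv0\pmod{\pi^{m+m_0}}$ implies that $y$ lies in $\mathfrak c\mathbf P$ modulo $\pi^m$.

Take $U=\Xi_s$ and work for the moment modulo $\pi^{m+m_0}$, with $t$ chosen accordingly. By Step 1, $\cG_{\hat U}$ is the polynomial ring in the entries of $Z_U$ and the $x_v$, $v\in\Xi_s$. Since $\mu_q=0$ for $q\in Q$, Proposition \ref{law} says that $\Phi(\Theta_{\hat U})=0$. Hence there is $C\in\mathfrak c$ such that $\Theta_{\hat U}=C\mathbf P(Z_U,x)$ modulo $\pi^m$.

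\emph{Step 3: inserting the primes of $S$.} We return to working modulo $\pi^m$. For $U\subset\Xi_s\cup S$ put
\[ \mathcal D_U:=\Theta_{\hat U}-(C\mathbf P_{U\smallsetminus\Xi})(Z_U,x)\in\Sel^\delta\otimes\,\cG_{\hat U}^\varrho, \]
where $x_v=0$ for $v\in\Xi_s\smallsetminus U$. Then $\mathrm{pr}_v(\mathcal D_U)=\alpha_v\mathcal D_{U\smallsetminus v}$. By Step 2, $\mathcal D_U=0$ if $U\subset\Xi_s$. We prove that $\mathcal D_U=0$ in general by induction on $\#U$, and may assume that $U$ contains a prime $\ell_0\,|\,S$.

By \eqref{new}, $\mathcal D_U$ is $\prod_{v\in U}x_v$ times an element of degree $s:=\varrho-\#U$. So we may assume that $s\geq0$. By Lemma \ref{cyclic}, $\Sel^{-\delta}$ has a basis $b_1^*,\dots,b_\varrho^*$ such that
\begin{itemize}
\item $b_1^*,\dots,b_{s+1}^*$ vanish at $U\cap\Xi$ and are killed by $\mu_\ell$ for all $\ell\in U\smallsetminus\Xi$ with $\ell\neq\ell_0$;
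\item $b_1^*,\dots,b_s^*$ are also killed by $\mu_{\ell_0}$.
\end{itemize}
Put $Z'_{ij}:=(Z_U+\sum h_vx_v)(a_i,b_j^*)$ for $j\leq s+1$, and $Z'_{ij}:=Z_U(a_i,b_j^*)$ otherwise. By Step 1, $\cG_{\hat U}=\cG_U[Z']$ in the relevant degrees. Proposition \ref{law} and \eqref{leibniz} give $Z'(\mathcal D_U,b_j^*)=0$ for $j\leq s$. By Lemma \ref{algebra},
\[ \mathcal D_U=y(Z')\prod_{v\in U}x_v \]
with $y\in\Sel^\delta\otimes\,\cO[Z']$ homogeneous of degree $s$.

Let $\mathfrak b\subset\cO$ be generated by $\pi^m$ and the orders of the $\Delta_v$, $v\in U$. This ideal kills $\prod x_v$ in $\cG_U$, so it remains to show that $y\equiv0\pmod{\mathfrak b}$. Pass to the graded quotient $(\cO/\mathfrak b)[x_v]_{v\in U}/(x_v^2)$ of $R_U$. There $\mathbf u_{\ell_0}$ becomes $x_{\ell_0}\nu_{\ell_0}(\Theta_{\hat U\smallsetminus\ell_0})$. Since $\mathcal D_{U\smallsetminus\ell_0}=0$ and $Z_U\equiv Z_{U\smallsetminus\ell_0}\pmod{x_{\ell_0}}$, the right hand sides of Proposition \ref{law} and of $C$ times \eqref{leibniz} agree in this quotient for $b=b_{s+1}^*$. So the image of $\mathcal D_U$ satisfies $s+1$ equations and has degree $s$ in $Z'$. It vanishes by Lemma \ref{algebra}, which means that $y\equiv0\pmod{\mathfrak b}$.

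Now take $U=\Xi_s\cup T$, project to the $p$-part of $\Gamma_T$, and divide $C$ by the unit $\alpha_{Q_1}$. This proves the first assertion.

\emph{Step 4: the valuation of $C$.} Let $n\subset\cK_m$ with $\#n=\varrho$. Apply the first assertion to $S=nQ_0$ and project to $\cO_m[x_q]_{q\in n}/(x_q^2)$. Modulo $\pi^m$ we get
\[ \kappa_n=\pm C\Bigl(\prod_{q\in n}\partial_q\Bigr)\mathbf P=\pm C\det\bigl(\mu_q(b_j)\bigr)\sum_{i=0}^\varrho(-1)^i\det\bigl(\nu_q(a_{i'})\bigr)_{i'\neq i}\,a_i. \]
By \eqref{coordinates} and Lemma \ref{cheb}, we can choose $n$ so that the $\mu_q$ are linearly independent modulo $\pi$, and so are the $\nu_q$. The vector multiplying $C$ is then primitive. Hence $M_\varrho=\ord_\pi(C)$.
\end{proof}

\subsection{The leading coefficient of $\cL_S$}

By \eqref{value}, Theorem \ref{thmB} is a special case of the following result, in which (H4) is not assumed.

\begin{theorem}\label{general}
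There is $c_{f,K}\in\cO$ with $\ord_\pi(c_{f,K})=2M_\infty$ such that, for every $S$, the polynomial $c_{f,K}\,|\Sha|_\pi\,E_S^+E_S^-\,\mathbf R_S$ is integral and has value $\tilde\cL_S$.
\end{theorem}

\begin{proof}
If $|r^+-r^-|>1$ then $\mathbf H_S$ has rank less than $r-1$, so $\mathbf R_S=0$. Also $\tilde\cL_S=0$ by Theorem \ref{thmA}, so any constant will do. Assume therefore that $|r^+-r^-|=1$, and put $c_{f,K}:=C^2/|\Sha|_\pi$. Its valuation is $2M_\infty$ by Proposition \ref{structure} and Theorem \ref{formula}.

Recall that $(\ell+1)X_\ell$ has value zero. By \eqref{pm} and Theorem \ref{formula}, $\tilde\theta_S^\pm$ is therefore the value of
\begin{equation}\label{thetapm}
\prod_{\ell\mid S}\bigl(E_\ell^\pm\mp X_\ell\partial_\ell\bigr)(C\mathbf P)\quad\text{at}\quad Z=\sum_{\ell\mid S}g_\ell X_\ell.
\end{equation}
On the other hand, $\cof$ is affine in any direction of rank one. So Lemma \ref{polar} gives
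\[ CE_S^{-\delta}\cof(\mathbf h_S)=\prod_{\ell\mid S}\bigl(E_\ell^{-\delta}-E_\ell^{-\delta}s_\ell X_\ell\partial_\ell\bigr)(C\mathbf P)\quad\text{at}\quad Z=\sum_{\ell\mid S}g_\ell X_\ell. \]
There is a similar identity for $CE_S^\delta\cof(\mathbf h'_S)$, involving $s'_\ell$ and $g'_\ell$. By the congruences in Lemma \ref{polar}, these two polynomials are integral and have values $\tilde\theta_S^{-\delta}$ and $\tilde\theta_S^\delta$, respectively.

At a character of $\Gamma_S$ of conductor $T$, relation (E1) shows that $\theta_S^\pm$ takes the same value as $(\pm1)^{\#T}E_{S/T}^\pm\theta_T$. Hence $\theta_S^-\otimes(\theta_S^+)^*=\theta_S^+\otimes(\theta_S^-)^*$, and so
\[ \tilde\cL_S=(-1)^\varrho\,\tilde\theta_S^\delta\otimes\tilde\theta_S^{-\delta}. \]
Finally, the matrix of $\mathbf H_S$ has zero diagonal blocks, and its off-diagonal blocks are $\mathbf h'_S$ and the transpose of $\mathbf h_S$. Expanding its minors gives $\mathbf R_S=(-1)^\varrho\cof(\mathbf h'_S)\otimes\cof(\mathbf h_S)$, and the theorem follows.
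\end{proof}

\begin{remark}
The vanishing statement \cite[Theorem 1.1, (3)]{LV} can also be recovered without (H4). Let $|r^+-r^-|=1$ and $S\subset\cS_p$. If $\Sha\neq0$, then Theorem \ref{div} applies with $m=1$, $n=\emptyset$ and $d=\varrho$ or $d=\varrho+1$. By Step 1 above, $C\mathbf P\equiv0\pmod\pi$. If $B(S)\neq0$, then either the $\nu_\ell$ or the $\mu_\ell$, for $\ell\in S\cap\cK_1$, are dependent modulo $\pi$. The product of the corresponding $\partial_\ell$ then kills $C\mathbf P$ modulo $\pi$. In both cases \eqref{thetapm} shows that $\pi$ divides $\tilde\cL_S$.
\end{remark}

\end{document}
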